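\documentclass[11pt,letterpaper]{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\supp}{supp}

\title[Holomorphic Anosov diffeomorphisms of infra-nilmanifolds]
{Holomorphic Anosov diffeomorphisms of infra-nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic Anosov diffeomorphism of a compact complex manifold homeomorphic to an infra-nilmanifold. We show that the canonical bundle is torsion and that the measure of maximal entropy is a smooth volume. We prove Ghys's conjecture for $f$ when the stable and unstable subgroups of its linearization are abelian and a spectral separation condition holds, with no regularity assumption. We also prove it on every infra-nilmanifold when the invariant distributions are holomorphic, answering a question of Zhang.
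\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $f$ of a compact connected manifold $X$ is \emph{Anosov} if $TX$ is the sum of two continuous invariant subbundles $E^s$ and $E^u$ which are exponentially contracted by $Df$ and $Df^{-1}$, respectively.

Suppose that $X$ is homeomorphic to an infra-nilmanifold $\Pi\backslash G$. By the theorem of Franks and Manning \cite{Fra70,Man74}, a bi-H\"older homeomorphism $h\colon X\to\Pi\backslash G$ conjugates $f$ to an affine map. Its linear part is a hyperbolic automorphism $A$ of $G$. We write $\fg=\fu\oplus\fs$ for the splitting of the Lie algebra into the unstable and stable subalgebras of $A$, and $U$, $S$ for the corresponding subgroups. For a general smooth $f$, the map $h$ is not differentiable and there is no invariant volume.

Ghys \cite{Ghy95} conjectured that a \emph{holomorphic} Anosov diffeomorphism is always biholomorphically conjugate to an affine automorphism of a complex infra-nilmanifold, that is, of a quotient $\Pi\backslash G$ whose complex structure lifts to a left-invariant one on $G$. He proved this for surfaces. Cantat \cite{Can04} treated projective manifolds with holomorphic invariant distributions. Zhang proved the conjecture in complex codimension one \cite{Zha26b} and when $h$ is bi-Lipschitz \cite{Zha26a}, as well as its analogue for expanding maps \cite{Zha26c}. He also proved it when $X$ is homeomorphic to a torus and $E^s$, $E^u$ are holomorphic, and asked whether this last result extends to infra-nilmanifolds \cite[Section~1.2]{Zha26b}.

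For an expanding map, conjugating deck transformations by the dynamics gives a dense group of holomorphic translations \cite{Zha26c}. For a diffeomorphism it gives nothing new, and another source of rigidity is needed. In the three theorems below, $f$ is a holomorphic Anosov diffeomorphism of a compact connected complex manifold $X$ homeomorphic to $\Pi\backslash G$. The first has no further hypothesis.

\begin{mainthm}\label{thmA}
The canonical bundle of $X$ is torsion, and $h^{-1}$ carries Haar measure to a smooth volume. Thus the measure of maximal entropy of $f$ is a smooth volume. Moreover, on the nilmanifold cover of $X$ the canonical bundle is trivial, and there is $\lambda\in\C$ such that
\[
 \det\nolimits_{\C}Df^n|_{E^u(x)}=\lambda^n\qquad\text{whenever } f^n(x)=x .
\]
\end{mainthm}

Call $A$ \emph{separated} if $\fg$ has an $A$-invariant central series such that no eigenvalue of $A$ occurs in two of the successive quotients. This holds, for instance, if the eigenvalues of $A$ are simple.

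\begin{mainthm}\label{thmB}
Suppose that $U$ and $S$ are abelian and that $A$ is separated. Then $h$ is a biholomorphism onto a complex infra-nilmanifold, and it conjugates $f$ to a holomorphic affine automorphism.
\end{mainthm}

\begin{mainthm}\label{thmC}
The same conclusion holds for arbitrary $G$ and $A$ if $E^s$ and $E^u$ are holomorphic.
\end{mainthm}

Theorem~\ref{thmC} answers Zhang's question. Theorem~\ref{thmB} applies to groups of every nilpotency class, including models whose invariant distributions are not holomorphic; compare the example in \cite{Zha26b}. To see this, let $c\ge2$ and let $\mathfrak n$ be the complex Lie algebra with basis $e_0,\dots,e_c$ and brackets $[e_0,e_j]=e_{j+1}$ for $1\le j<c$. Grade it by $\deg e_0=1$ and $\deg e_j=j-c-2$. Embed the $\mathbb Z[i,\sqrt2]$-span of the basis in $\fg=\mathfrak n\oplus\mathfrak n$ by $\sqrt2\mapsto\pm\sqrt2$. A multiple of it exponentiates to a lattice, which is preserved by the automorphism $A$ acting in degree $d$ by $(3\pm2\sqrt2)^d$. Then $U$ and $S$ are abelian and $A$ is separated. Reversing the complex structure on the two lines $\C e_1$ gives an integrable $A$-invariant structure for which neither $E^s$ nor $E^u$ is holomorphic.

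We do not prove the full conjecture, even on infra-nilmanifolds. Outside the hypotheses of Theorems~\ref{thmB} and~\ref{thmC} we obtain only Theorem~\ref{thmA}.

The proofs use three ideas. First, the conjugacy identifies any two unstable leaves with $U$. Although this identification is only H\"older, one can wedge a holomorphic volume form on one leaf with the conjugate of one on the other. The result is a measure which depends continuously on the leaves and is bounded by the geometric mean of the two volumes. These volumes therefore cannot be mutually singular, and Theorem~\ref{thmA} follows. Second, when $U$ is abelian, the same pairing yields Cauchy--Riemann equations with constant coefficients along the slowest directions of $U$. Liouville's theorem then removes the remaining irregularity. Third, the holomorphic functions of a given polynomial growth on the unstable leaf of a fixed point form a finite-dimensional space.

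Pulling back forms by smoothed maps and sorting the terms by weight is borrowed from Kleiner, M\"uller and Xie \cite{KMX20}, and averaged pullbacks appear in \cite{AY24}. Theorem~\ref{thmA} is analogous to the absolute continuity of quasiconformal maps \cite{Geh62}. The recurrence argument in Proposition~\ref{tower} is in the spirit of Furstenberg \cite{Fur76}.

\section{Proof of Theorem \ref{thmA}}

We use $h$ to identify the topological spaces $\wt X$ and $G$. After moving the origin, a lift of $f$ becomes the automorphism $A$, which preserves the lattice $\Gamma=\Pi\cap G$. From now on $X$ denotes the finite cover $\Gamma\backslash G$. On $X$ and $\wt X$, the words \emph{smooth} and \emph{holomorphic} refer to the given complex structure.

Let $o\in X$ be the class of the identity and $m$ the Haar probability measure. It is mixing and is the measure of maximal entropy. The group $G$ acts on $X$ on the right by homeomorphisms, and $f(ag)=f(a)A(g)$. The unstable and stable leaves of $a$ are $aU$ and $aS$. They are dense, injectively immersed complex submanifolds. Put $p=\dim_\C E^u$ and $D=\det A|_\fu$, and orient $U$ so that the maps $u\mapsto au$ preserve orientation. We fix a Hermitian metric on $X$. The constants $C>0$ and $\kappa\in(0,1)$ may change from line to line.

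We use the following consequence of Journ\'e's theorem \cite{Jou88}.

\begin{theorem}[Journ\'e]\label{journe}
Consider two transverse continuous foliations of an open subset of $\C^n$, with complex leaves and continuous tangent distributions. A continuous function which is holomorphic along the leaves of both is holomorphic.
\end{theorem}

\subsection{A pairing between unstable leaves}

Let $L\to X$ be the line bundle of complex-linear $p$-forms on $E^u$. The map $f$ acts on it by push-forward. Every $\omega\in L_a$ has a canonical extension to a holomorphic $p$-form $\Omega_\omega$ on $aU$. To construct it, choose holomorphic volume forms on the local unstable leaves of the points $f^{-n}a$, uniformly bounded above and below. Push the $n$th one forward by $f^n$ and rescale it to equal $\omega$ at $a$. On compact sets, the ratio of consecutive terms is $1+O(\kappa^n)$, and the limit does not depend on the choices. Hence $\omega u:=\Omega_\omega(au)$ defines a continuous action of $U$ on $L$, with $f(\omega u)=f(\omega)A(u)$.

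Let $m_\omega$ be the measure on $U$ which corresponds under $u\mapsto au$ to $i^{p^2}\Omega_\omega\wedge\ol\Omega_\omega$.

\begin{proposition}\label{pairing}
To all $a,b\in X$, $\omega\in L_a$ and $\eta\in L_b$ one can associate a complex Radon measure $I_{\omega,\eta}$ on $U$, linear in $\omega$ and antilinear in $\eta$, with the following properties. Here $\chi\in C_c(U)$, and $E\subset U$ is a bounded Borel set.
\begin{enumerate}[\rm(1)]
\item $I_{\omega,\eta}(\chi)$ is a continuous function of $(\omega,\eta)\in L\times L$.
\item $|I_{\omega,\eta}(E)|^2\le C\,m_\omega(E)\,m_\eta(E)$.
\item $I_{\omega u,\eta u}(E)=I_{\omega,\eta}(uE)$ and $I_{f\omega,f\eta}(AE)=I_{\omega,\eta}(E)$.
\item $I_{\omega,\omega}=m_\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Approximate the identity uniformly by a map $X\to\Gamma\backslash G$ which is smooth when the target has its homogeneous structure. Write it as $x\mapsto x\delta(x)s(x)$, with $\delta(x)\in U$ and $s(x)\in S$ small. The maps
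\[
 \pi_a\colon aU\to U,\quad \pi_a(au)=u\delta(au),\qquad
 \pi_{a,n}=A^{-n}\circ\pi_{f^na}\circ f^n
\]
are smooth and proper of degree one. Fix a compactly supported $2p$-form $\tau$ on $U$ of integral one. On $aU\times bU$ put
\[
 \Delta_n(x,y)=\pi_{a,n}(x)^{-1}\pi_{b,n}(y),\qquad
 K^n_{a,b}=\Delta_n^*(A^n)^*\tau=(f^n\times f^n)^*K^0_{f^na,f^nb}.
\]
The form $A^*\tau-\tau$ has a compactly supported primitive. The homotopies $\pi_a\exp\bigl(t\log(\pi_a^{-1}\pi_{a,1})\bigr)$, where the inverse is taken in $U$, and their analogues for $b$ join $\Delta_0$ to $\Delta_1$. Together they give a form $K'_{a,b}$ with
\[
 K^1_{a,b}-K^0_{a,b}=dK'_{a,b}.
\]
The forms $K^0_{a,b}$ and $K'_{a,b}$ do not change when $(a,b)$ is replaced by $(au,bu)$. They are supported in $\{(au,buv):u\in U,\ v\in B\}$ for a fixed compact neighborhood $B$ of the identity, which we take symmetric with $A^{-1}B\subset B$. By compactness of $X\times X\times B$, they are uniformly bounded.

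Regard $\chi\in C_c(U)$ as a function of $x=au$ and define
\[
 I^n(\chi)=i^{p^2}\int_{aU\times bU}\chi(x)\,\Omega_\omega(x)\wedge\ol{\Omega_\eta(y)}\wedge K^n_{a,b}.
\]
The sets $xB$ have uniformly bounded leaf volume. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{CS}
 |I^n(\chi)|^2\le C\,m_\omega(|\chi|)\,m_\eta(\chi_n),\qquad
 \chi_n(u)=\sup_{uA^{-n}B}|\chi|,
\end{equation}
for $n=0$. The general case follows by the change of variables $f^n\times f^n$, since $m_{f\omega}=A_*m_\omega$.

Suppose that $\chi$ is $C^1$ on the leaf $aU$. Apply Stokes' theorem to $I^{n+1}(\chi)-I^n(\chi)$, using that $\Omega_\omega$ and $\Omega_\eta$ are closed, and make the same change of variables. It replaces $d\chi$ by $d(\chi\circ f^{-n})$, so
\begin{equation}\label{increment}
 |I^{n+1}(\chi)-I^n(\chi)|\le C\kappa^n\|d\chi\|_\infty\,
 m_\omega(\supp\chi)^{1/2}\,m_\eta\bigl((\supp\chi)B\bigr)^{1/2}.
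\end{equation}
Every $\chi\in C_c(U)$ can be approximated, locally uniformly in $a$, by the restrictions to the leaves of a fixed smooth function on $\wt X$. By \eqref{CS} and \eqref{increment}, $I^n(\chi)$ converges locally uniformly in $(\omega,\eta)$. The limit is a measure $I_{\omega,\eta}$ satisfying (1), (2) and (3).

To prove (4), let $b=a$ and $\eta=\omega$. Fix $k$ so that $f^{-k}x$ and $f^{-k}y$ are very close whenever $(x,y)$ is near the support of $K^0_{a,a}$. Join them by the short leafwise geodesic, and let $r_t(x,y)$ be its image under $f^k$, a path from $x$ to $y$. The homotopy $(x,y)\mapsto(x,r_t(x,y))$ has uniformly bounded derivatives, and $|\Omega_\omega(r_t(x,y))|\le C|\Omega_\omega(x)|$. The homotopy formula gives
\[
 \chi(x)\,\Omega_\omega(x)\wedge\ol{\Omega_\omega(y)}
 =\chi(x)\,\Omega_\omega(x)\wedge\ol{\Omega_\omega(x)}+\text{(exact)}
 +O\bigl(|d\chi(x)|\,|\Omega_\omega(x)|^2\bigr).
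\]
The form $K^0_{a,a}$ is closed and has integral one in the variable $y$. Hence $|I^0(\chi)-m_\omega(\chi)|\le C\,m_\omega(|d\chi|)$. Applying this to $f^n\omega$ and $\chi\circ f^{-n}$ gives $I^n(\chi)=m_\omega(\chi)+O(\kappa^n)$.
\end{proof}

\subsection{The unstable Jacobian}

\begin{lemma}\label{norm}
The SRB measure of $f$ is $m$. There is a continuous Hermitian norm on $L$ such that
\[
 |f\omega|^2=D^{-1}|\omega|^2,\qquad |\omega u|=|\omega|,\qquad m_\omega\le C|\omega|^2\,du,
\]
where $du$ is Haar measure on $U$.
\end{lemma}

\begin{proof}
Fix $\omega\in L_a\setminus\{0\}$. By (1) and (4), $I_{\omega,\omega v}\ne0$ for every $v\in U$ near the identity. By (2), the measures $m_\omega$ and $m_{\omega v}$ are then not mutually singular. If $m_\omega$ were carried by a Haar-null set $Z$, Fubini's theorem would give $m_{\omega v}(Z)=m_\omega(vZ)=0$ for almost every $v$, a contradiction. Thus the leaf volume on $aU$ is not singular with respect to $du$.

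Almost every point of $aU$ for the leaf volume is forward generic for the SRB measure, by absolute continuity of the stable foliation. Almost every point for $du$ is forward generic for $m$, since the basin of $m$ is $S$-invariant and has full measure. The two measures therefore coincide.

H\"older potentials with the same equilibrium state are cohomologous up to a constant \cite[Chapter~4]{Bow75}. Hence the logarithm of the real unstable Jacobian is cohomologous to a constant, which is $\log D$ by the entropy formula. This gives a norm with $|f\omega|^2=D^{-1}|\omega|^2$. The ratio $|\omega u|/|\omega|$ is unchanged under $(\omega,u)\mapsto(f^{-n}\omega,A^{-n}u)$, so it equals one. Finally,
\[
 m_\omega(uA^{-n}B)=m_{f^n(\omega u)}(B)\le CD^{-n}|\omega|^2
\]
for all $u$ and $n$, which implies the last inequality.
\end{proof}

\begin{proposition}\label{eigenform}
There are $\lambda\in\C$ with $|\lambda|^2=D$ and a nowhere vanishing H\"older section $\Omega^u$ of $L$, holomorphic along unstable leaves, such that
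\[
 f^*\Omega^u=\lambda\Omega^u,\qquad \Omega^u(a)u=\Omega^u(au),\qquad
 I_{\Omega^u(a),\Omega^u(b)}=du\quad\text{for all }a,b\in X.
\]
\end{proposition}

\begin{proof}
Let $\omega\in L_a$ and $\eta\in L_b$ have norm one. By (2) and Lemma~\ref{norm}, $I_{\omega,\eta}=j\,du$ with $|j|\le C$. Fix $\chi\in C_c(U)$ of integral zero. The function $\Phi(a,b)=|I_{\omega,\eta}(\chi)|$ is continuous on $X\times X$, and (3) gives
\[
 \Phi\bigl(f^n(au),f^n(bu)\bigr)=\Bigl|\int_U\chi(v)\,j(uA^{-n}v)\,dv\Bigr|.
\]
The right-hand side tends to zero in $L^1(B,du)$, by continuity of translations in $L^1$. Integrate over $u\in B$ and over $(a,b)$ with respect to $m\times m$. By invariance of this measure and dominated convergence, $\int\Phi=0$. Thus $\Phi=0$ for every such $\chi$, and $I_{\omega,\eta}=j(\omega,\eta)\,du$ for a number $j(\omega,\eta)$.

The function $j$ is continuous, and $j(f\omega,f\eta)=D^{-1}j(\omega,\eta)$. Since $f\times f$ is transitive, $|j(\omega,\eta)|/(|\omega||\eta|)$ is constant. It is nonzero by (4). Choose $\eta_0\in L_o$ with $j(\eta_0,\eta_0)=1$, write $f\eta_0=\lambda^{-1}\eta_0$, and define $\Omega^u$ by
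\[
 j(\Omega^u(a),\eta_0)=1 .
\]
Then $|\lambda|^2=D$ and $f^*\Omega^u=\lambda\Omega^u$. The function $j(\Omega^u(a),\Omega^u(b))$ is continuous and invariant under $f\times f$, so it equals one. Backward iteration shows that $\Omega^u(a)u=\Omega^u(au)$, so $\Omega^u$ is holomorphic along unstable leaves. Comparing its values at two points of a local stable or unstable leaf by iterating forward or backward shows, as usual, that it is H\"older.
\end{proof}

Apply Proposition~\ref{eigenform} to $f^{-1}$ to obtain a form $\Omega^s$ on $E^s$. Then $\Omega=\Omega^u\wedge\Omega^s$ is a nowhere vanishing continuous section of the canonical bundle, and $f^*\Omega$ is a constant multiple of $\Omega$.

Given $a\in X$, choose holomorphic frames of the canonical bundle near the points $f^na$, from a fixed finite collection. Pull the $n$th one back by $f^n$ and rescale it to agree with $\Omega$ at $a$. By uniform continuity of $\Omega$, these sections converge uniformly to $\Omega$ on the local stable leaf of $a$. Thus $\Omega$ is holomorphic along stable leaves, and likewise along unstable leaves. By Theorem~\ref{journe}, it is holomorphic.

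The associated volume is $f$-invariant. After normalization it is the SRB measure, which is $m$ by Lemma~\ref{norm}. The finite group $\Pi/\Gamma$ multiplies $\Omega$ by roots of unity, so this volume and a tensor power of $\Omega$ descend to the original manifold. The formula for the periodic determinants follows from $f^*\Omega^u=\lambda\Omega^u$. This proves Theorem~\ref{thmA}.

\section{Proof of Theorem \ref{thmB}}

Identify the abelian group $U$ with $\fu$. Write $\fu=\bigoplus_{k\ge1}\fu_k$, where the eigenvalues of $A$ on $\fu_k$ have modulus $\rho_k$ and $1<\rho_1<\rho_2<\cdots$. Put
\[
 U_k=\fu_1\oplus\dots\oplus\fu_k,\qquad U_0=0,\qquad V_k=U/U_{k-1}.
\]
Define $\fs_r$ and $S_r$ in the same way from $A^{-1}$.

\subsection{Cauchy--Riemann equations}

The derivative of $\pi_a$ at a point does not depend on the choice of the base point $a$ in its leaf. We can therefore define a H\"older function $\Xi\colon X\to\Lambda^p\fu_\C$ by requiring that
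\[
 \Omega^u\wedge\pi_a^*\alpha=\langle\alpha,\Xi(au)\rangle\,du\qquad\text{on }aU
\]
for every constant $p$-form $\alpha$ on $U$. Here $du$ is a smooth volume on the leaf, by (4) and Proposition~\ref{eigenform}. Let $Q$ be the operator $\bar\lambda A^{-1}$ on $\Lambda^p\fu_\C$. Then
\begin{equation}\label{levels}
 \Omega^u\wedge\pi_{a,n}^*\alpha=\bigl\langle\alpha,Q^n\,\Xi(f^n(au))\bigr\rangle\,du .
\end{equation}

\begin{lemma}\label{mean}
The mean $\Xi_0=\int\Xi\,dm$ satisfies $Q\Xi_0=\Xi_0$ and $\Xi_0\wedge\ol\Xi_0\ne0$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(U)$ have integral one, and put $\chi_R=\chi(\pi_a/R)$ on $aU$. Then $\|d\chi_R\|_\infty=O(1/R)$ and $\chi_R(au)=\chi(u/R)+O(1/R)$.

The form $\pi_{a,1}^*\alpha-\pi_a^*\alpha$ has a bounded primitive. Its integral against $\chi_R\Omega^u$ is therefore $O(R^{2p-1})$. Average over $a$, divide by $R^{2p}$ and let $R\to\infty$. By \eqref{levels}, this gives $Q\Xi_0=\Xi_0$.

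Next take $\omega=\Omega^u(a)$ and $\eta=\Omega^u(b)$. By \eqref{increment} and Proposition~\ref{eigenform}, $I^0(\chi_R)=R^{2p}+O(R^{2p-1})$. On the other hand, write $\tau=\tau_0\,du$ and identify $\Lambda^{2p}\fu_\C$ with $\C$ by means of $du$. Up to a constant of modulus one, $I^0(\chi_R)$ equals
\[
 \iint\chi_R(au)\,\tau_0\bigl(v+\delta(bv)-\pi_a(au)\bigr)\,\Xi(au)\wedge\ol{\Xi(bv)}\,dv\,du .
\]
Average over $b$, integrate in $v$, and average over $a$. The result is $R^{2p}\,\Xi_0\wedge\ol\Xi_0+O(R^{2p-1})$.
\end{proof}

Let $W_k$ be the space of complex-valued real-linear forms $\theta$ on $\fu_k$, extended by zero on the other summands, such that $\iota_\theta\Xi_0=0$. It is $A$-invariant. A real element of $W_k$ annihilates $\Xi_0\wedge\ol\Xi_0$, so
\begin{equation}\label{noreal}
 W_k\cap\ol W_k=0 .
\end{equation}
Denote by $d_k$ the partial differential along $\fu_k$.

\begin{lemma}\label{CR}
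Let $g$ be a function on an open subset of $V_k$ whose pullback to $aU$ is holomorphic. Then the distribution $d_kg$ takes its values in $W_k$.
\end{lemma}

\begin{proof}
We must show that $\int g\,\langle d_k\varphi\wedge\alpha,\Xi_0\rangle=0$ for every test function $\varphi$ on the domain of $g$ and every constant $(p-1)$-form $\alpha$. Since $A\Xi_0=\bar\lambda\Xi_0$, we may assume that $\alpha$ lies in the sum of the generalized eigenspaces of $A^*$ of modulus $|\lambda|/\rho_k$.

Write $u=(u',u'')\in U_{k-1}\times V_k$. Choose $\chi\in C_c^\infty(U_{k-1})$ of integral one, and put $\varphi_R(u)=R^{-\dim U_{k-1}}\chi(u'/R)\varphi(u'')$ for $R\ge1$. The form $g\,\Omega^u$ is closed on the leaf. For large $n$, Stokes' theorem and \eqref{levels} give
\[
 \sum_j\int_U g(u'')\,\bigl\langle d_j\varphi_R(\pi_{a,n}(au))\wedge\alpha,\;Q^n\,\Xi(f^n(au))\bigr\rangle\,du=0 .
\]
If $\theta$ is a unit form on $\fu_j$, then $(\theta\wedge\alpha)\circ Q^n$ has norm at most $Cn^C(\rho_k/\rho_j)^n$. Hence the terms with $j>k$ are $O(\kappa^n)$, uniformly in $R$. For fixed $n$, the terms with $j<k$ are $O(1/R)$.

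Consider the term $j=k$. Replacing $\pi_{a,n}(au)$ by $u$ changes it by $O(\kappa^n)$. Exponential mixing \cite{GS14}, after thickening the leaf along $S$, gives
\[
 \int_U\psi(u)\bigl(\Xi(f^n(au))-\Xi_0\bigr)\,du=O(\kappa^n)
\]
uniformly in $a$ and in functions $\psi$ of bounded H\"older norm supported in a unit ball. By a partition of unity, we may therefore also replace $\Xi(f^n(au))$ by $\Xi_0$, with an error $O(\kappa^n)$ uniform in $R$. Since $Q\Xi_0=\Xi_0$, the lemma follows by letting $R\to\infty$ and then $n\to\infty$.
\end{proof}

\subsection{The structure of the leaves}

The next lemma is used again in Section~\ref{secC}.

\begin{lemma}\label{growth}
Let $V$ be a simply connected nilpotent Lie group with an expanding automorphism $A$. Suppose that the topological space $V$ carries the structure of a complex manifold for which $A$ is holomorphic. Let $R_d$ be the space of holomorphic functions $g$ with $g(\exp v)=O((1+|v|)^d)$. Then $R_d$ is finite-dimensional. For large $d$, it contains the components of a biholomorphism $V\to\C^l$.
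\end{lemma}

\begin{proof}
The maps $A^{-n}$ converge locally uniformly to the identity element, which is therefore an attracting fixed point of $A^{-1}$ with basin $V$. By the Poincar\'e--Dulac theorem \cite[Appendix]{RR88}, a biholomorphism $V\to\C^l$ conjugates $A$ to a triangular polynomial automorphism. Its components lie in a finite-dimensional $A$-invariant space. They are thus $O(C^n)$ on the image under $A^n$ of the unit ball, which means that they have polynomial growth.

If $g\in R_d$, then $g\circ A^n=O(C^{dn})$ on a fixed coordinate ball. If $g$ vanishes to order $N$ at the identity, the Schwarz lemma gives $g=(g\circ A^n)\circ A^{-n}=O(C^{dn}\kappa^{Nn})$ on this ball. Hence $g=0$ once $N$ is large in terms of $d$.
\end{proof}

\begin{proposition}\label{tower}
Each $\fu_k$ has an $A$-invariant complex structure such that the following hold for every $a\in X$.
\begin{enumerate}[\rm(i)]
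\item The cosets of $U_{k-1}$ form a holomorphic foliation of $aU$, and their tangent spaces form a continuous subbundle of $E^u$. In particular, $V_k$ has a complex structure $J_a$ for which $aU\to V_k$ is a holomorphic submersion.
\item The translation action $\fu_k\times(V_k,J_a)\to(V_k,J_a)$ is holomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) is trivial for $k=1$. Assume it for some $k$. The foliation then has holomorphic transversals of uniform size through every point, which can locally be chosen to depend continuously on that point. They provide charts for $J_a$. Consequently, holomorphicity with respect to $J_{a_n}$ passes to locally uniform limits when $a_n\to a$.

Apply Lemma~\ref{growth} to $(V_k,J_o)$, with $d$ large. Since $R_d$ separates points, Lemma~\ref{CR} shows that no nonzero vector of $\fu_k$ is annihilated by $W_k$. Together with \eqref{noreal}, this says that $W_k$ is the space of $(1,0)$-forms of an $A$-invariant complex structure on $\fu_k$. By Lemma~\ref{CR}, the action in (ii) is holomorphic in the first variable, for every $a$. In particular, the elements of $R_d$ are polynomials of degree at most $d$ along the cosets of $\fu_k$.

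Fix $w\in\fu_k$ and put $T_tg=g(\,\cdot+tw)$ for $t\in\mathbb R$. The spaces $T_tR_d$ span a finite-dimensional space of continuous functions of growth at most $d$, on which $T_t$ is a unipotent one-parameter group. As $t\to\infty$, the subspace $T_tR_d$ therefore converges to a subspace $R'$ invariant under this group. The elements of $T_tR_d$ are holomorphic for $J_{o\exp(tw)}$. Every point of a nilflow is recurrent \cite{AGH63}, so $o\exp(t_nw)\to o$ for some $t_n\to\infty$. Hence $R'\subset R_d$, and the two spaces are equal because their dimensions agree.

Translation by $w$ thus preserves $R_d$ and is $J_o$-holomorphic. Since $U$ is abelian, it is $J_a$-holomorphic for $a\in oU$, and by density for every $a$. The action is continuous and separately holomorphic, which proves (ii). It is free, so its orbits form a holomorphic foliation. Their tangent spaces depend continuously on $a$ by the Cauchy formula in the charts above. This gives (i) for $k+1$.
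\end{proof}

The same statements hold for $S$. Comparing moduli of eigenvalues shows that, for $k,r\ge1$, the set $U_kS_r$ is a subgroup whose commutators lie in $U_{k-1}S_{r-1}$. The projections of $U_kS_r$ to $\fu_k$ and to $\fs_r$ are therefore homomorphisms.

\begin{lemma}\label{mixed}
Every coset $aU_kS_r$ is a complex submanifold of $\wt X$, and its projection to $\fu_k\times\fs_r$ is a holomorphic submersion.
\end{lemma}

\begin{proof}
In a holomorphic chart at $a$, project linearly onto the sum of the tangent spaces of $aU_k$ and $aS_r$. Two points of the coset close to $a$ are joined by a short step in a coset of $U_k$ followed by a short step in a coset of $S_r$. These steps are almost parallel to the two tangent spaces, so the projection is locally injective on the coset. By invariance of domain, the coset is locally the graph of a continuous map. This map is holomorphic along two transverse foliations with complex leaves, hence holomorphic by Theorem~\ref{journe}. The second assertion follows from Proposition~\ref{tower} and the same theorem.
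\end{proof}

\subsection{Holomorphicity of the conjugacy}

The complex structures on the spaces $\fu_k$ and $\fs_r$ define a complex structure $J$ on $\fg$ which commutes with $A$. We regard it as a left-invariant almost complex structure on $G$. It is not yet known to be integrable.

Let $\fg=\fg^0\supset\fg^1\supset\cdots$ be a central series as in the definition of a separated automorphism, and let $G^i=\exp\fg^i$. Each $\fg^i$ is a sum of real generalized eigenspaces of $A$, so it is $J$-invariant. We prove by induction that
\[
 q_i\colon\wt X\to G/G^i\quad\text{is smooth and has complex-linear differential.}
\]
This is trivial for $i=0$. Assume it for $i$, and write $\fg^i=\mathfrak a\oplus\fg^{i+1}$, where $\mathfrak a$ is a sum of generalized eigenspaces.

Let $\theta$ be a complex-linear form on $\mathfrak a$. Extend it by zero on the other generalized eigenspaces, and regard it as a left-invariant form on $G$. Put $P=\theta\circ\log$. Since $G^i/G^{i+1}$ is central, the form $\beta=dP-\theta$ comes from $G/G^i$. It thus defines a smooth form on $\wt X$, and we obtain a current
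\[
 \nu=\db P-\beta^{0,1}.
\]
For $\gamma\in\Gamma$, the function $P\circ\gamma-P$ comes from $G/G^i$ and has differential $\gamma^*\beta-\beta$. Hence $\nu$ descends to $X$. By a partition of unity, $\nu=\db\phi+\nu_0$ with $\phi$ continuous and $\nu_0$ smooth on $X$.

Such a current can be pulled back by any holomorphic map $\Sigma$, by the formula $\Sigma^*\nu=\db(\phi\circ\Sigma)+\Sigma^*\nu_0$. This is independent of the decomposition and compatible with composition, because a continuous function whose $\db$ is smooth is itself smooth.

We record two identities. First,
\begin{equation}\label{dbnu}
 \db\nu=q_i^*\mathcal N,\qquad \mathcal N=(d\theta)^{0,2}.
\end{equation}
Here $\mathcal N$ is a left-invariant form on $G/G^i$, and it vanishes on $\fu\times\fu$ and $\fs\times\fs$. Second, if $\Sigma$ takes values in $aU$ or $aS$, then
\begin{equation}\label{onleaf}
 \Sigma^*\nu=\db\bigl(\theta(\log(a^{-1}\Sigma))\bigr).
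\end{equation}
Indeed, on a coset of an abelian subgroup, $\theta$ is the differential of the function $\ell(x)=\theta(\log(a^{-1}x))$. So on this coset $P-\ell$ is a smooth function of $q_i$ with differential $\beta$.

\begin{proposition}\label{vanish}
We have $\nu=0$.
\end{proposition}

\begin{proof}
By linearity and the symmetry between $f$ and $f^{-1}$, we may assume that $\theta$ is supported on $\mathfrak a\cap\fu_j$ for a fixed $j$. We prove by induction on $k$, for all such $\theta$, that
\[
 \nu\text{ vanishes on the cosets of }U_kS,\quad\text{and}\quad
 \mathcal N=0\text{ on }(\fu_1\oplus\dots\oplus\fu_k)\times\fs .
\]
For $k=0$ this is \eqref{onleaf}, and for the largest $k$ it proves the proposition. Assume it for $k-1$.

Fix a coset $aU_kS$. By a \emph{section} we mean a local holomorphic section $t\mapsto\sigma(t)$ of its projection to $\fu_k$. Call a section \emph{unstable} if it lies in a coset of $U_k$. Let $H_0\subset H_1\subset\cdots$ be the chain of subgroups
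\[
 U_0\subset U_1\subset\dots\subset U_{k-1}\subset U_{k-1}S_1\subset\dots\subset U_{k-1}S .
\]

\smallskip
\noindent\emph{Claim.} If $\sigma$ is an unstable section and $\sigma'$ is a section with $\sigma'(t)\in\sigma(t)H_l$ for all $t$, then $\sigma'^*\nu=\sigma^*\nu$. If $H_l=U_{k-1}S_r$, then also $\mathcal N=0$ on $\fu_k\times\fs_r$.
\smallskip

We use induction on $l$, the case $l=0$ being trivial. Let $O$ be the domain of $\sigma$. The quotient $F=H_l/H_{l-1}$ is one of the complex vector spaces $\fu_l$ or $\fs_r$. The set $Y=\bigcup_{t\in O}\sigma(t)H_l$ is a complex submanifold, and
\[
 (t,\zeta)\colon Y\to O\times F,\qquad \sigma(t)g\mapsto(t,\,gH_{l-1}),
\]
is a holomorphic submersion. This follows from Proposition~\ref{tower} if $F=\fu_l$, and from Lemma~\ref{mixed} if $F=\fs_r$. Each level set of $\zeta$ contains unstable sections near every point of $O$. By the claim for $l-1$, all sections in this level set pull $\nu$ back to the same current $\nu_\zeta$ on $O$.

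The family $(\nu_\zeta)_{\zeta\in F}$ is bounded on each test form. To see this, fix $t_0\in O$. If $F=\fu_l$, project $\sigma(t)\exp\zeta$ along $U_{l-1}$ to a transversal of uniform size through $\sigma(t_0)\exp\zeta$. If $F=\fs_r$, take a transversal of uniform size to the cosets of $U_{k-1}$ inside $\sigma(t_0)\exp(\zeta)U_k$. In both cases we get sections in all the level sets, defined on a ball around $t_0$ independent of $\zeta$, whose projections to $X$ have uniformly bounded derivatives. The bound follows since $\phi$ and $\nu_0$ are bounded on $X$.

Let $\Sigma(t,\zeta)$ be a local holomorphic section of $Y\to O\times F$. The current $\Sigma^*\nu$ has no $d\bar\zeta$-component, because $\nu$ vanishes on the cosets of $U_{k-1}S$. Its $d\bar t$-component is $\nu_\zeta$. By \eqref{dbnu},
\[
 \db\,\Sigma^*\nu=(q_i\circ\Sigma)^*\mathcal N .
\]
If $F=\fu_l$, the right-hand side is zero. If $F=\fs_r$, the induction hypotheses show that the only possibly nonzero component of $\mathcal N$ on the Lie algebra of $U_kS_r$ is the one on $\fu_k\times\fs_r$. The right-hand side is then this component, a form in $d\bar t$ and $d\bar\zeta$ with constant coefficients.

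In both cases, for each test form $\varphi$, the function $\zeta\mapsto\nu_\zeta(\varphi)$ has constant $\db$. It is harmonic and bounded on $F$, hence constant. Therefore $\nu_\zeta=\sigma^*\nu$ for all $\zeta$, and $\mathcal N$ vanishes on $\fu_k\times\fs_r$ in the second case. Thus $\Sigma^*\nu$ is the pullback of $\sigma^*\nu$ by $(t,\zeta)\mapsto t$. Any section $\sigma'$ in $Y$ is locally of the form $t\mapsto\Sigma(t,\zeta(t))$ for a suitable $\Sigma$, so $\sigma'^*\nu=\sigma^*\nu$. This proves the claim.

\smallskip
It follows that all sections of $aU_kS$ define one current $\nu_a$ on $\fu_k$. It depends continuously on $a\in X$, since unstable sections can locally be chosen to do so. It satisfies $\nu_{as}=\nu_a$ for $s\in S$, so it is independent of $a$ by density of stable leaves. Replacing $a$ by $a\exp t$ translates it. It is therefore a constant $(0,1)$-form $c(\theta)$ on $\fu_k$.

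By \eqref{onleaf}, the linear map $\theta\mapsto c(\theta)$ commutes with $A^*$. It vanishes if $j\ne k$, since $\rho_j\ne\rho_k$. If $j=k$, the function differentiated in \eqref{onleaf} is complex affine in $t$, and again $c(\theta)=0$. Thus $\nu$ vanishes on all sections and all fibers of $aU_kS\to\fu_k$, hence on $aU_kS$. This completes the induction on $k$.
\end{proof}

By Proposition~\ref{vanish}, $\db P=\beta^{0,1}$, so $P$ is smooth on $\wt X$. The real and imaginary parts of these functions supply the remaining coordinates on $G/G^{i+1}$. Hence $q_{i+1}$ is smooth. Its differential is complex linear, because $q_{i+1}^*\theta=dP-\beta$ has type $(1,0)$.

At the end of the induction, the lift $\wt X\to(G,J)$ of $h$ is a smooth bijection with complex-linear differential. By Sard's theorem it is a local diffeomorphism somewhere. The Nijenhuis tensor of $J$ vanishes there, and hence everywhere by left invariance. So $J$ is integrable, and the lift is a holomorphic bijection, hence a biholomorphism. The actions of $\Pi$ and $A$ are holomorphic on $\wt X$, so they preserve $J$. This proves Theorem~\ref{thmB}.

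\section{Proof of Theorem \ref{thmC}}\label{secC}

Since $E^s$ is holomorphic, the space $G/S$ of stable leaves of $\wt X$ is a complex manifold on which $\Gamma$ and $A$ act holomorphically. Identify it with $U$, and let $R_d$ be as in Lemma~\ref{growth}, with $d$ large.

\begin{lemma}\label{transverse}
The elements of $R_d$ are polynomial functions on $G$, and every element of $G$ acts holomorphically on $G/S$.
\end{lemma}

\begin{proof}
In exponential coordinates, $G$ acts on $G/S\cong U$ by polynomial maps whose degrees are bounded by some integer $N$. The span $\mathcal E$ of the functions $g\circ\gamma$, with $g\in R_d$ and $\gamma\in\Gamma$, is therefore contained in $R_{Nd}$. It is finite-dimensional and invariant under $\Gamma$ and $A$.

By the Lie--Kolchin theorem, a characteristic subgroup $\Gamma'$ of finite index in $\Gamma$ acts on $\mathcal E$ by triangular matrices. The diagonal characters form a finite set permuted by $A$, so each is fixed by a power of $A$. As $A$ is hyperbolic, they have finite order. After shrinking $\Gamma'$, its action is unipotent.

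The dual action on $\mathcal E^*$ then extends to a unipotent representation $\varrho$ of $G$ \cite[Theorem~2.11]{Rag72}. The evaluation map $\operatorname{ev}\colon G\to\mathcal E^*$ is continuous and satisfies
\[
 \operatorname{ev}(\gamma xs)=\varrho(\gamma)\operatorname{ev}(x),\qquad \gamma\in\Gamma',\ s\in S .
\]
Hence $\psi(x)=\varrho(x)^{-1}\operatorname{ev}(x)$ descends to $\Gamma'\backslash G$ and is bounded. The map $s\mapsto\psi(xs)=\varrho(s)^{-1}\psi(x)$ is a bounded polynomial, so it is constant. By density of stable leaves, $\psi$ is a constant vector $v$, and $\operatorname{ev}(x)=\varrho(x)v$. Thus $\mathcal E$ consists of polynomials and is invariant under $G$. Since it contains global holomorphic coordinates on $G/S$, the lemma follows.
\end{proof}

The same argument applies to $G/U$. The map $\wt X\to G/S\times G/U$ is a $G$-equivariant local biholomorphism. By Lemma~\ref{transverse}, all left translations are therefore holomorphic on $\wt X$, and the lift $G\to\wt X$ of $h^{-1}$ is smooth. This lift is equivariant, so it has constant rank. Being bijective, it is a diffeomorphism. It pulls the complex structure of $\wt X$ back to a left-invariant complex structure on $G$, which is preserved by $\Pi$ and $A$. This proves Theorem~\ref{thmC}.

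\end{document}
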